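\documentclass[preprint,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{A necessary and sufficient condition for global anticipatory, complete and lag synchronization in time-delay systems with fluctuating coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Unidirectionally coupled scalar time-delay systems with feedback delay $\tau_1$ and coupling delay $\tau_2$ are studied when the coupling carries arbitrarily weak white noise. The noise changes neither the drive nor the synchronization manifold. It is proved that anticipatory, complete or lag synchronization sets in exponentially fast, from every initial history and with probability one, if and only if a transverse Lyapunov exponent is negative. If the exponent is positive, the error stays away from zero for almost all of the time. The exponent is independent of $\tau_2$ and converges to that of the noise-free system as the noise vanishes. The results hold for all delays, every bounded Lipschitz nonlinearity and every ergodic drive that spends no time at its corners. For the piecewise linear system, the exact condition replaces the sufficient condition $a>1.5|b_2|$. An example shows that the global statement fails without noise.
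\end{abstract}

\maketitle

\section{Introduction}

Coupled chaotic systems can follow a common trajectory in spite of their sensitivity to initial conditions \cite{pc}. The response may reproduce the present state of the drive, an earlier state \cite{rpk}, or a future state \cite{voss}. Time-delay systems are a natural setting for these effects, since a single scalar equation can produce high-dimensional chaos.

Senthilkumar and Lakshmanan \cite{sl} showed that one pair of piecewise linear delay systems passes from anticipatory through complete to lag synchronization as the coupling delay grows. Their Krasovskii--Lyapunov analysis gave the sufficient stability condition $a>1.5|b_2|$, where $a$ is the damping and $b_2$ the self-feedback of the response. Later work treated time-dependent coefficients \cite{skl}, used generalized Halanay inequalities \cite{spbok}, and developed delay-dependent tests, reviewed in \cite{bbd}. These are sufficient conditions. The threshold itself is usually located by computing the transverse Lyapunov exponent \cite{pc,pyr}. That exponent describes infinitesimal errors only. A negative value leaves open the fate of a response started far from the drive, and a positive value does not exclude convergence along stable directions.

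In this paper we show that both gaps close once the coupling fluctuates, however weakly. The sign of the exponent then decides global synchronization, for every initial history. For weak fluctuations this sign is that of the noise-free exponent, whenever the latter is nonzero. No hyperbolicity, mixing or monotonicity is assumed, so hyperchaotic drives are included.

The model for such a result is the theory of Baxendale \cite{bax} for stochastic ordinary differential equations. In infinite dimensions, F\"oldes and Stacy \cite{fs} give persistence criteria in terms of average Lyapunov exponents, and van den Bosch and Stavroulakis \cite{vs} study persistence of positive solutions of noisy delay equations. Our error changes sign and has a chaotic coefficient. Its linearization is also singular, in that solutions need not depend continuously on the history for a fixed noise path. For the prototype $dX=X(t-1)\,dW$, Scheutzow \cite{sch} proved that all nonzero solutions have one growth rate, and a multiplicative ergodic theorem is given in \cite{grs}. Our one-step estimates, Lemmas 1(a) and 2, adapt those of \cite{ms,sch}. Convergence of exponents under vanishing noise was proved for matrix products by Ledrappier and Young \cite{ly} and for additive perturbations of compact operators in \cite{fgq}. We use subharmonicity instead, a tool introduced for Lyapunov exponents by Herman \cite{her}. The main new ingredient is Lemma 3, which compares any two solutions of the linearized equation with an error independent of time.

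Section II introduces the system and states the stability condition. Section III constructs the exponent, and Sec.~IV finds its weak-noise limit. Synchronization is proved in Sec.~V and desynchronization in Sec.~VI. Section VII applies the results to the piecewise linear system, and Sec.~VIII summarizes them.

\section{Time-delay system and stability condition for global synchronization}

\subsection{The scalar delay system}

The drive is
\begin{equation}
\dot x_1(t)=-ax_1(t)+b_1f(x_1(t-\tau_1)),\qquad a>0,\quad\tau_1>0,
\label{drive}
\end{equation}
where $f$ is bounded and has Lipschitz constant $L$. This includes the Mackey--Glass and Ikeda nonlinearities. It also includes the odd function of Lu and He \cite{lh} used in \cite{sl},
\begin{equation}
f(x)=\begin{cases}x,&0\le x\le 4/5,\\ 2-1.5x,&4/5\le x\le 4/3,\\ 0,&x\ge 4/3.\end{cases}
\label{pl}
\end{equation}
We make one assumption on the drive.

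\medskip
\noindent(H) \emph{The trajectory $x_1$ is drawn from an ergodic invariant probability measure $\nu$ of Eq.~(\ref{drive}), and $f$ is differentiable at $x_1(0)$ almost surely.}
\medskip

The second requirement is automatic for smooth $f$. In Sec.~VII we verify it for the function (\ref{pl}) at the parameters of \cite{sl}. We set $f'=0$ where the derivative does not exist.

\subsection{Coupled system and the stability condition}

Let $b_1=b_2+b_3$ and $\tau_2\ge0$, and let $W$ be a Wiener process independent of the drive. The response is
\begin{equation}
dx_2=-ax_2\,dt+f(x_2(t-\tau_1))(b_2\,dt+\eta\,dW)+f(x_1(t-\tau_2))(b_3\,dt-\eta\,dW).
\label{resp}
\end{equation}
For $\eta=0$ this is the system of \cite{sl}. For $\eta>0$ the total gain is still $b_1$, but its division between feedback and coupling fluctuates. Put
\[
\tau=\tau_1,\qquad u(t)=x_1(t-\tau_2),\qquad Y(t)=b_2t+\eta W(t).
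\]
The error $\Delta(t)=x_1(t+\tau_1-\tau_2)-x_2(t)$ satisfies exactly
\begin{equation}
d\Delta=-a\Delta\,dt+D(t,\Delta(t-\tau))\,dY,\qquad D(t,y)=f(u(t))-f(u(t)-y).
\label{err}
\end{equation}
This equation is solved step by step from any continuous history on $[-\tau,0]$. The coefficient of $dY$ is known one delay in advance, so each step is a Wiener integral. The linearization is
\begin{equation}
d\xi=-a\xi\,dt+q(t)\,\xi(t-\tau)\,dY,\qquad q(t)=f'(u(t)).
\label{lin}
\end{equation}

The symbols $\E$ and $\PP$ refer to $W$, with the drive and the history fixed. We write $\E_t$ and $\PP_t$ for conditioning on $W$ up to time $t$, and $\langle\cdot\rangle$ for the average over drives. Further, $\theta_su=u(\cdot+s)$, $T=\theta_\tau$ and $\|\Delta\|_t=\sup_{[t-\tau,t]}|\Delta|$. We measure the size of the error by
\begin{equation}
A(t)=\Big[\Delta(t)^2+\int_t^{t+\tau}D(r,\Delta(r-\tau))^2\,dr\Big]^{1/2},
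\end{equation}
which is known at time $t$. If $A(0)=0$, then $\Delta(t)=0$ for all $t\ge0$. All other histories, in particular those with $\Delta(0)\neq0$, are called nontrivial.

Let $\chi$ solve Eq.~(\ref{lin}) with history $\chi\equiv1$. Let $\Phi(t,u)$ be the solution operator of Eq.~(\ref{lin}) on $C[-\tau,0]$ for $\eta=0$. The transverse exponents are
\begin{align}
\Lambda_\eta&=\lim_{t\to\infty}\frac{\langle g(t,u)\rangle}{t},\qquad g(t,u)=\E\ln|\chi(t)|\qquad(\eta>0),\\
\Lambda_0&=\inf_{n\ge1}\frac{\langle\ln\|\Phi(n\tau,u)\|\rangle}{n\tau}\in[-\infty,\infty).
\end{align}
The first limit exists and is finite by Sec.~III. By Kingman's subadditive ergodic theorem, $\Lambda_0$ is the usual largest transverse exponent of the noise-free system. Neither number depends on $\tau_2$, since the law of $u$ does not.

\begin{theorem}
Assume (H) and let $\eta>0$. For almost every drive and every nontrivial history, the following hold with probability one.

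(i) If $\Lambda_\eta<0$, then $t^{-1}\ln\|\Delta\|_t\to\Lambda_\eta$.

(ii) If $\Lambda_\eta=0$, then $\limsup_{t\to\infty} t^{-1}\ln\|\Delta\|_t\ge0$.

(iii) If $\Lambda_\eta>0$, then
\[
\lim_{\delta\to0}\ \limsup_{t\to\infty}\frac1t\,\big|\{s\in[0,t]:|\Delta(s)|\le\delta\}\big|=0 .
\]
Thus exponential synchronization has probability one if $\Lambda_\eta<0$ and probability zero otherwise.
\end{theorem}

\begin{theorem}
We have $\Lambda_\eta\to\Lambda_0$ as $\eta\to0$. Moreover, $\tau|\Lambda_\eta-\Lambda_{\eta'}|\le|\ln(\eta/\eta')|$ for $\eta,\eta'>0$.
\end{theorem}

Consequently, if $\Lambda_0\ne0$, then for all sufficiently small $\eta>0$ the necessary and sufficient condition for global synchronization is
\begin{equation}
\Lambda_0<0 .
\label{cond}
\end{equation}

\section{Transverse exponent for $\eta>0$}

Constants $C$, and those implied by $O(1)$, may depend on $a,b_2,f,\tau$ and $\eta$. They never depend on the drive, the history or the time. Constants $C_N$ may also depend on an integer $N$.

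\subsection{Estimates over one delay interval}

\begin{lemma}
Let $X=\alpha+\int_Ih\,dY$, where the interval $I$ has length at most $\tau$, and $\alpha$ and $h\in L^2(I)$ are real and nonrandom. Suppose $Q=(\alpha^2+\int_Ih^2)^{1/2}>0$.

(a) $\E X^2\le CQ^2$, and $\PP(|X|\le\beta Q)\le C\beta$ for $\beta>0$. Hence $\E\ln^2(|X|/Q)\le C$.

(b) $\E\ln|X|$ is a $1$-Lipschitz function of $\ln\eta$.
\end{lemma}

\pf
The variable $X$ is Gaussian with mean $m=\alpha+b_2\int h$ and standard deviation $\sigma=\eta\|h\|_2$. The case $\sigma=0$ is trivial. Since $|m-\alpha|\le C\sigma$, the quantities $m^2+\sigma^2$ and $Q^2$ are comparable.

Normalize $m^2+\sigma^2=1$. The density of $X$ is then at most $1$ on $[-1/4,1/4]$. This is clear if $\sigma\ge1/2$. Otherwise $|m|>3/4$, and a Gaussian density at distance $y$ from its mean is at most $1/(y\sqrt{2\pi e})$. This proves (a).

For (b), write $\E\ln|X|=\ln\sigma+k(m/\sigma)$, where $k(x)=\E\ln|x+Z|$ and $Z$ is standard normal. Gaussian integration by parts gives $k''=1-xk'$, and $k'(0)=0$. Thus $k'(x)=\int_0^xe^{(s^2-x^2)/2}ds$. Since $s^2-x^2\le-x(x-s)$ for $0\le s\le x$, and $k$ is even, we have $0\le xk'(x)\le2$. The derivative of $\E\ln|X|$ with respect to $\ln\eta$ is $1-xk'(x)\in[-1,1]$, with $x=m/\sigma$.
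\eop

\begin{lemma}
Consider Eq.~(\ref{err}) with any Borel function $D$ such that $|D(t,y)|\le L|y|$. If $A(t)>0$, then
\begin{equation}
\E_t\|\Delta\|_{t+\tau}^4\le CA(t)^4,\qquad \PP_t\big(|\Delta(t+\tau)|\le\beta A(t)\big)\le C\beta .
\label{step}
\end{equation}
If $\Delta(t)\neq0$, then $\PP_t(|\Delta(t+s)|\le\beta|\Delta(t)|)\le C\beta$ for $0\le s\le\tau$. Finally, if $A(t)>0$, each of the variables $Z=|\Delta(t+\tau)|,\ A(t+\tau),\ \|\Delta\|_{t+\tau}$ satisfies
\begin{equation}
\E_t\ln^2\big(Z/A(t)\big)\le C .
\label{logs}
\end{equation}
\end{lemma}

\pf
For $0\le s\le\tau$ we have
\begin{equation}
\Delta(t+s)=e^{-as}[\Delta(t)+J_t(s)],\qquad J_t(s)=\int_t^{t+s}e^{a(r-t)}D(r,\Delta(r-\tau))\,dY(r).
\label{voc}
\end{equation}
The integrand is known at time $t$. Lemma 1(a) gives both probability bounds. The inequalities of Doob and Cauchy--Schwarz give the moment bound. Then (\ref{logs}) follows from (\ref{step}), because $|\Delta(t+\tau)|\le A(t+\tau)\le C\|\Delta\|_{t+\tau}$.
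\eop

In particular, a nontrivial history has $A(n\tau)>0$ for all $n$ almost surely. Lemma 2 also covers Eq.~(\ref{lin}). Applied to $\chi$ at time $\max(0,s-\tau)$, it gives
\begin{equation}
|g(s,u)|\le C\quad(0\le s\le\tau),\qquad \E\ln\frac{\|\chi\|_s}{|\chi(s)|}\le C\quad(s\ge0).
\label{chi}
\end{equation}

\subsection{Comparison of solutions}

Iterating Eq.~(\ref{lin}) from a history $\varphi$ expresses $\xi(t)$ as a finite sum of multiple integrals with bounded nonrandom kernels. Separating the integration over the first delay interval, we obtain
\begin{align}
\xi(t)&=G(t,0)\varphi(0)+\int_0^{\min(t,\tau)}G(t,r)\,q(r)\,\varphi(r-\tau)\,dY(r),\label{rep}\\
G(t,r)&=e^{-a(t-r)}\Big[1+\sum_{k\ge1}e^{ka\tau}\int\prod_{i=1}^kq(s_i)\,dY(s_i)\Big].\label{G}
\end{align}
The $k$th integral runs over $s_1\ge r+\tau$, $s_{i+1}\ge s_i+\tau$, $s_k\le t$. The function $G(\cdot,r)$ is the solution that equals $1$ at time $r$ and $0$ before. For $r\ge0$ it is independent of the noise on $[0,\tau]$.

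\begin{lemma}
For every continuous history $\varphi$ and all $t\ge0$,
\begin{equation}
\ln|\varphi(0)|+g(t,u)-C\le\E\ln|\xi(t)|\le\ln\|\varphi\|_0+g(t,u)+C .
\label{comp}
\end{equation}
\end{lemma}

\pf
Condition on the increments of $W$ after time $\tau$. Then (\ref{rep}) has the form in Lemma 1, with
\[
Q_\varphi^2=G(t,0)^2\varphi(0)^2+\int_0^{\min(t,\tau)}G(t,r)^2q(r)^2\varphi(r-\tau)^2\,dr .
\]
Therefore
\begin{equation}
\E\ln|\xi(t)|=\E\ln Q_\varphi+O(1),
\label{Q}
\end{equation}
where both sides may be $-\infty$. Unlike $|\xi(t)|$, the quantity $Q_\varphi$ is monotone in $|\varphi|$. The inequality $Q_\varphi\le\|\varphi\|_0Q_1$ gives the upper bound.

Since $Q_\varphi\ge|\varphi(0)G(t,0)|$, the lower bound follows once we show $\E\ln|G(t,0)|\ge g(t,u)-C$. For $t\le\tau$ this holds by (\ref{chi}). Let $t>\tau$. On $[0,\tau]$ we have $G(s,0)=e^{-as}\ge e^{-a\tau}$. Restarting at time $\tau$ and using (\ref{Q}) and monotonicity, we get
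\[
\E\ln|G(t,0)|\ge g(t-\tau,Tu)-C .
\]
The upper bound, applied to $\chi$ restarted at time $\tau$, gives
\[
g(t,u)\le\E\ln\|\chi\|_\tau+g(t-\tau,Tu)+C\le g(t-\tau,Tu)+C .
\]
These two inequalities complete the proof.
\eop

Apply Lemma 3 to $\chi$ restarted at time $s$, and use (\ref{chi}). The result is
\begin{equation}
|g(s+t,u)-g(s,u)-g(t,\theta_su)|\le C\qquad(s,t\ge0).
\label{add}
\end{equation}
Hence $|g(t,u)|\le C(1+t)$, and Kingman's theorem shows that $g(t,u)/t$ converges for almost every $u$. By (\ref{add}) the limit is invariant under every $\theta_s$, so it is constant. Averaging (\ref{add}) and iterating it also bounds the rate of convergence:
\begin{equation}
\frac{g(t,u)}t\to\Lambda_\eta\quad\text{for almost every }u,\qquad\Big|\frac{\langle g(t,u)\rangle}{t}-\Lambda_\eta\Big|\le\frac Ct .
\label{lim}
\end{equation}

\section{Weak-noise limit for $\eta\to0$}

We now prove Theorem 2. A subscript on $\xi$ denotes the noise amplitude.

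\emph{Dependence on the amplitude.} The integration times in each term of (\ref{rep}) and (\ref{G}) are at least $\tau$ apart. Given the noise outside an interval $[j\tau,(j+1)\tau)$, the variable $\xi(t)$ therefore has the form in Lemma 1 or vanishes identically. This remains true if different intervals have different amplitudes. Change the amplitude on one interval at a time. Lemma 1(b) yields
\begin{equation}
\E\ln|\xi_{\eta'}(t)|\le\E\ln|\xi_\eta(t)|+n|\ln(\eta'/\eta)|\qquad(t\le n\tau).
\label{lip}
\end{equation}
This proves the second assertion of the theorem.

\emph{Upper bound.} Allow a complex amplitude $z$ and complex histories. This does not change the norm of the real operator $\Phi$. For $|z|\le1$, Doob's inequality on $N$ successive intervals gives
\[
\E\|\xi_z-\xi_0\|_{N\tau}\le K_N|z|\,\|\varphi\|_0 ,
\]
with $K_N$ independent of $z$ and $u$. Fix $\lambda>\Lambda_0$. By the definition of $\Lambda_0$ and monotone convergence, there are $N$ and $r\in(0,1]$ such that
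\[
H(u)=\ln\big(\|\Phi(N\tau,u)\|+K_Nr\big)\quad\text{satisfies}\quad\langle H\rangle\le N\tau\lambda .
\]
Jensen's inequality, applied conditionally at the times $jN\tau$, gives
\begin{equation}
\E\ln\|\xi_z\|_{kN\tau}\le\sum_{j<k}H(T^{jN}u)\qquad(|z|\le r,\ \|\varphi\|_0\le1).
\label{up}
\end{equation}
Thus $\Lambda_\eta\le\lambda$ for $\eta\le r$, and $\limsup_{\eta\to0}\Lambda_\eta\le\Lambda_0$. This also settles the case $\Lambda_0=-\infty$.

\emph{Lower bound.} Fix $0<c<1$ and let $0<\eta\le r/3$. Consider the disc $|z|<3\eta$ with the real segment $[\eta,(1+c)\eta]$ removed. Let $\mu$ be the harmonic measure of this domain at $z=0$. The segment has mass $\omega\in(0,1)$, and by scaling $\omega$ depends only on $c$.

By (\ref{rep}) and (\ref{G}), $\xi_z(t)$ is a polynomial in $z$ whose value at $0$ is nonrandom. The logarithm of its modulus is subharmonic, so
\[
\ln|\xi_0(t)|\le\int\E\ln|\xi_z(t)|\,d\mu(z).
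\]
Take $\varphi$ real with $\|\varphi\|_0\le1$, and $(kN-1)\tau\le t\le kN\tau$. On the circle use (\ref{up}). On the segment use (\ref{lip}), (\ref{comp}) and (\ref{add}). Taking the supremum over $\varphi$ and $t$, we obtain
\[
\ln\|\Phi(kN\tau,u)\|\le(1-\omega)\sum_{j<k}H(T^{jN}u)+\omega\big[g(kN\tau,u)+kNc+C\big].
\]
Average over $u$, divide by $kN\tau$, and let $k\to\infty$. The constant $C$, which depends on $\eta$, drops out:
\[
\Lambda_0\le(1-\omega)\lambda+\omega(\Lambda_\eta+c/\tau).
\]
Now let $\eta\to0$, then $\lambda\downarrow\Lambda_0$, and finally $c\to0$. This gives $\liminf_{\eta\to0}\Lambda_\eta\ge\Lambda_0$ and proves Theorem 2.

\section{Global synchronization for $\Lambda_\eta<0$}

In this section and the next we use two properties of almost every drive: the convergence $g(t,u)/t\to\Lambda_\eta$, and the differentiability of $f$ at $u(t)$ for almost every $t$. The second follows from (H) and Fubini's theorem. Both pass to almost every ergodic component of $\nu$ under $T$. We may therefore assume that $T$ is ergodic.

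Put $V_n=\ln A(n\tau)$. By (\ref{logs}),
\begin{equation}
\E_{n\tau}(V_{n+N}-V_n)^2\le C_N .
\label{var}
\end{equation}
We shall use the following law of large numbers. If $X_k$ is known at time $(k+N)\tau$ and $\sup_k\E X_k^2<\infty$, then almost surely
\begin{equation}
X_n=o(n),\qquad\sum_{k<n}(X_k-\E_{k\tau}X_k)=o(n).
\label{lln}
\end{equation}
The first statement follows from the Borel--Cantelli lemma. The second is the strong law for martingales, applied to each residue class of $k$ modulo $N$.

\subsection{Growth rate of small errors}

In this subsection $\Lambda_\eta$ may have any sign.

\begin{lemma}
For every $\varepsilon>0$ there are $N$, $\delta>0$ and a bounded measurable function $\ell(u)\ge0$ with $\langle\ell\rangle\le\varepsilon N$ such that, for every nontrivial history, $d_n=\E_{n\tau}(V_{n+N}-V_n)$ satisfies
\begin{equation}
|d_n-N\tau\Lambda_\eta|\le\ell(T^nu)\quad\text{whenever }V_n\le\ln\delta .
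\label{drift}
\end{equation}
\end{lemma}

\pf
By the Markov property we may take $n=0$. Let $N\ge2$. Let $\xi$ agree with $\Delta$ up to time $\tau$ and solve Eq.~(\ref{lin}) afterwards. Lemma 3 at time $\tau$, together with (\ref{logs}) and (\ref{add}), gives
\begin{equation}
\E\ln|\xi(N\tau)|=V_0+g(N\tau,u)+O(1),\qquad\E V_N=\E\ln|\Delta(N\tau)|+O(1).
\label{two}
\end{equation}
The errors here are independent of $N$.

For $\rho>0$ define
\[
m_\rho(x)=\sup_{0<|y|\le\rho}\Big|\frac{f(x)-f(x-y)}y-f'(x)\Big|,\qquad w(u)=\rho^2+\int_0^{N\tau}m_\rho(u(t))^2dt .
\]
Since $m_\rho\le2L$, dominated convergence gives $\langle w\rangle\to0$ as $\rho\to0$. For all $y$,
\[
|D(t,y)-q(t)y|\le m_\rho(u(t))|y|+2Ly^2/\rho .
\]
By (\ref{step}), $\E\|\Delta\|_{j\tau}^4\le C_NA(0)^4$ for $1\le j\le N$.

Suppose $A(0)\le\delta=\rho^2$, and put $X=\Delta(N\tau)/A(0)$ and $X'=\xi(N\tau)/A(0)$. The last two bounds show that
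\[
\E\int_\tau^{N\tau}|D(t,\Delta(t-\tau))-q(t)\Delta(t-\tau)|^2dt\le C_NA(0)^2w(u).
\]
Subtracting Eq.~(\ref{lin}) from Eq.~(\ref{err}) and using the It\^o isometry on each delay interval, we get $\E|X-X'|^2\le C_Nw(u)$.

Lemma 2 applies to both processes, so $\E\ln^2|X|+\E\ln^2|X'|\le C_N$. For $0<\beta<1$, the event $\min(|X|,|X'|)<\beta$ thus has probability at most $C_N/\ln^2\beta$. Using Cauchy--Schwarz on that event and the mean value theorem off it, we find
\[
\E\big|\ln|X|-\ln|X'|\big|\le C_N\sqrt{w(u)}/\beta+C_N/|\ln\beta| .
\]
Hence there is $\gamma_N>0$, independent of $\rho$, such that the left side is at most $1$ when $w(u)\le\gamma_N$. By (\ref{two}) and (\ref{var}), the bound (\ref{drift}) holds with
\[
\ell(u)=|g(N\tau,u)-N\tau\Lambda_\eta|+C+C_N\mathbf 1_{\{w(u)>\gamma_N\}} .
\]
Choose $N$ so large that the first two terms have mean at most $\varepsilon N/2$. Then choose $\rho$ so small that the third has too.
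\eop

We claim that, for almost every drive,
\begin{equation}
t^{-1}\ln\|\Delta\|_t\to\Lambda_\eta\quad\text{almost surely on the event }\mathcal S=\{V_n\to-\infty\}.
\label{rate}
\end{equation}
Indeed, (\ref{lln}) gives
\[
\sum_{k<n}d_k=\sum_{k<n}(V_{k+N}-V_k)+o(n)=NV_n+o(n).
\]
On $\mathcal S$, the bound (\ref{drift}) holds for all large $n$. Birkhoff's theorem for $\ell$ then gives $\limsup|V_n/n-\tau\Lambda_\eta|\le\varepsilon$. Let $\varepsilon\to0$ along a sequence. The excluded null set of drives does not depend on the history. Finally, for $n\tau\le t<(n+1)\tau$,
\[
|\Delta(n\tau)|\le\|\Delta\|_t\le\max(\|\Delta\|_{n\tau},\|\Delta\|_{(n+1)\tau}).
\]
The logarithms of both bounds are $V_n+o(n)$ by (\ref{logs}) and (\ref{lln}). This proves (\ref{rate}).

Exponential decay implies $\mathcal S$, so Theorem 1(ii) follows. For part (i) it remains to show that $\PP(\mathcal S)=1$ when $\Lambda_\eta<0$.

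\subsection{Local attraction}

Let $\Lambda_\eta<0$ and apply Lemma 4 with $\varepsilon<\tau|\Lambda_\eta|$. Then $h=N\tau\Lambda_\eta+\ell$ has negative mean. Its Birkhoff averages under $T^N$ therefore have a negative limit on a set of positive measure. So there are $\kappa,R>0$ and a set $\Omega_0$ of positive measure on which
\[
\sum_{j<k}h(T^{jN}u)\le R-2\kappa k\qquad\text{for all }k\ge0 .
\]
The martingale $M_k=\sum_{j<k}(V_{(j+1)N}-V_{jN}-d_{jN})$ satisfies $\E M_k^2\le C_Nk$. Kolmogorov's inequality on dyadic ranges of $k$ gives, for large $R'$,
\[
\PP(M_k>R'+\kappa k\text{ for some }k)\le\sum_{i\ge0}\frac{C_N2^{i+1}}{(R'+\kappa2^i)^2}\le\frac12 .
\]
Put $\delta_0=\delta e^{-R-R'}$, and suppose $u\in\Omega_0$ and $0<A(0)\le\delta_0$. Outside the event just estimated, induction with (\ref{drift}) gives $V_{kN}\le\ln\delta-\kappa k$ for all $k$. Since $V_{n+1}-V_n=o(n)$, we conclude that
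\begin{equation}
\PP(\mathcal S)\ge1/2\qquad\text{if }u\in\Omega_0\text{ and }0<A(0)\le\delta_0 .
\label{local}
\end{equation}

\subsection{Attraction from every history}

We now use the bound $|D|\le2\sup|f|$. Let $J_t^*=\sup_{0\le s\le\tau}|J_t(s)|$, with $J_t$ as in (\ref{voc}). Then $\E_tJ_t^*\le C$, and hence $\limsup_n\E|\Delta(n\tau)|\le C$. So there is a constant $B$, independent of the drive and the history, such that
\begin{equation}
\PP(|\Delta(n\tau)|\le B)\ge1/2\qquad\text{for all large }n .
\label{tight}
\end{equation}

Next, for every $\beta>0$ there is $p(\beta)>0$ such that
\begin{equation}
\PP_t(J_t^*\le\beta)\ge p(\beta),
\label{ball}
\end{equation}
whatever the drive and the past. To see this, remove the drift of $Y$ on $[t,t+\tau]$ by a Cameron--Martin change of measure. Under the new measure, $J_t$ is a Brownian motion run for a time at most $4\eta^2\tau e^{2a\tau}\sup f^2$. It therefore stays in $[-\beta,\beta]$ with probability at least some $\tilde p(\beta)>0$. The density of the new measure has second moment $e^{b_2^2\tau/\eta^2}$. Cauchy--Schwarz gives (\ref{ball}) with $p=\tilde p^{\,2}e^{-b_2^2\tau/\eta^2}$.

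Suppose $|\Delta(n\tau)|\le B$ and $J^*\le\beta$ on the next $m$ delay intervals. By (\ref{voc}),
\[
\|\Delta\|_{(n+m)\tau}\le Be^{-a(m-1)\tau}+\frac{\beta}{1-e^{-a\tau}} .
\]
Fix $m$ and $\beta$ so that this forces $A((n+m)\tau)\le\delta_0$.

The drives whose $T$-orbit visits $\Omega_0$ infinitely often form an invariant set of full measure. For such a drive and any nontrivial history, choose $n$ so that (\ref{tight}) holds and $T^{n+m}u\in\Omega_0$. Combining (\ref{tight}), (\ref{ball}) and (\ref{local}) gives
\[
\PP(\mathcal S)\ge p(\beta)^m/4 .
\]
This bound is the same for all these drives and histories. By the Markov property it also bounds $\PP_{k\tau}(\mathcal S)$ from below for every $k$. L\'evy's zero--one law states that $\PP_{k\tau}(\mathcal S)\to\mathbf 1_{\mathcal S}$ almost surely. Hence $\PP(\mathcal S)=1$, and (\ref{rate}) proves Theorem 1(i).

\section{Desynchronization for $\Lambda_\eta>0$}

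Fix $\varepsilon>0$ and take $N,\delta,\ell$ from Lemma 4. For $R>|\ln\delta|$ choose a $C^2$ function $\psi$ with
\[
0\le\psi'\le1,\qquad\psi'=1\text{ on }(-\infty,-2R],\qquad\psi'=0\text{ on }[-R,\infty),\qquad|\psi''|\le2/R .
\]
Taylor's formula, (\ref{var}) and (\ref{drift}) give
\[
\E_{k\tau}[\psi(V_{k+N})-\psi(V_k)]\ge N\tau\Lambda_\eta\mathbf 1_{\{V_k\le-2R\}}-\ell(T^ku)-C_N/R .
\]
The sum of $\psi(V_{k+N})-\psi(V_k)$ over $k<n$ telescopes. It is bounded above as $n\to\infty$, because $\psi$ is bounded above. By (\ref{lln}) and Birkhoff's theorem, for $R$ large,
\begin{equation}
\limsup_{n\to\infty}\frac1n\#\{k<n:V_k\le-2R\}\le\frac{\varepsilon N+C_N/R}{N\tau\Lambda_\eta}\le\frac{2\varepsilon}{\tau\Lambda_\eta}.
\label{dens}
\end{equation}

To pass to continuous time, let $X_k$ be the fraction of $[(k+1)\tau,(k+2)\tau]$ on which $|\Delta|\le\beta^2A(k\tau)$. The two probability bounds of Lemma 2 give $\E_{k\tau}X_k\le C\beta$. By (\ref{lln}) and (\ref{dens}), the set of times at which $|\Delta|\le\beta^2e^{-2R}$ has upper density at most
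\[
C\beta+2\varepsilon/(\tau\Lambda_\eta).
\]
Letting $\beta$ and $\varepsilon$ tend to zero along a sequence proves Theorem 1(iii).

\section{Anticipatory, complete and lag synchronization in the piecewise linear system}

Let $f$ be the function (\ref{pl}). The two parameter ratios used in \cite{sl} are $b_1/a=6/5$ and $b_1/a=5/4$.

\subsection{Verification of the hypothesis}

For these ratios, every ergodic invariant measure satisfies (H). Put $F=(b_1/a)f$. For any $c$, the derivative $\dot x_1$ vanishes almost everywhere on $\{t:x_1(t)=c\}$. By stationarity and Eq.~(\ref{drive}), $x_1(0)=c$ therefore implies $F(x_1(-\tau))=c$ almost surely. A number $c\ne0$ has countably many iterated preimages under $F$. So $x_1(0)=c$ implies $F^n(x_1(-n\tau))=c$ for all $n$, almost surely. If $x_1(0)=c$ has positive probability, Poincar\'e recurrence then shows that $c$ is a periodic point of $F$.

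No corner of $f$ is periodic. The points $\pm4/3$ are mapped to the fixed point $0$. For the ratio $5/4$, the points $\pm4/5$ are mapped to $\pm1$, and all later iterates are dyadic rationals. For the ratio $6/5$, each iteration from $\pm4/5$ either gives $0$ or raises the power of $5$ in the denominator.

Theorems 1 and 2 thus apply without further assumptions. If $\Lambda_0<0$ and $\eta>0$ is small, every response converges to $x_1(t+\tau_1-\tau_2)$ almost surely. This is anticipatory synchronization for $\tau_2<\tau_1$, complete synchronization for $\tau_2=\tau_1$, and lag synchronization for $\tau_2>\tau_1$. The threshold and the convergence rate are the same in all three cases.

\subsection{Comparison with the Krasovskii--Lyapunov condition}

The condition $a>1.5|b_2|$ implies $\Lambda_0<0$ by Halanay's inequality. An elementary argument shows that (\ref{cond}) is strictly weaker, for every drive and every delay.

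At $b_2=a/1.5$ and $\eta=0$, Eq.~(\ref{lin}) reads $\dot\xi=-a\xi+a\sigma(t)\xi(t-\tau)$ with $\sigma(t)\in\{-1,0,2/3\}$. If $\|\varphi\|_0\le1$, then $|\xi|\le1$ for all time. The function $v=1-\xi$ satisfies
\[
\dot v=-av+a[1-\sigma(t)\xi(t-\tau)],
\]
and the bracket is nonnegative. Let $t\ge2\tau$. If $v\ge1$ somewhere on $[t-2\tau,t]$, then $v(t)\ge e^{-2a\tau}$. Otherwise $\xi>0$ there, the bracket is at least $1/3$ on $[t-\tau,t]$, and $v(t)\ge(1-e^{-a\tau})/3$. The same applies to $-\xi$. Hence $\sup_u\|\Phi(3\tau,u)\|<1$, and this inequality persists for slightly larger $b_2$.

At $b_2=b_1$, on the other hand, $\Lambda_0$ is the largest Lyapunov exponent of the drive. For a chaotic drive both regimes therefore occur as $b_2$ varies.

\subsection{Failure of the global condition for $\eta=0$}

Take $a=0.16$, $b_1=0.2$, $b_2=0.19$, $\tau_1=5$ and $\eta=0$, with the drive at its equilibrium $20/23$. Equation (\ref{lin}) becomes $\dot\xi=-0.16\,\xi-0.285\,\xi(t-5)$. It is exponentially stable because $0.285\times5<\pi/2$, so $\Lambda_0<0$.

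The response also has the equilibrium $-(0.38-0.16/23)/0.445$, which lies in $(-4/3,-4/5)$. Its linearization is the same, so it is stable too. An open set of histories therefore never synchronizes. By Theorems 1 and 2, each of these histories synchronizes almost surely for all sufficiently small $\eta>0$.

\section{Summary and conclusion}

We have obtained a necessary and sufficient condition for global exponential anticipatory, complete and lag synchronization of scalar time-delay systems with fluctuating coupling. When the transverse exponent is negative, every nontrivial history synchronizes at exactly that rate. When it is positive, none synchronizes, and the fraction of time with error below $\delta$ tends to zero with $\delta$. The exponent converges to its noise-free value as the fluctuations vanish. The linear threshold of the deterministic system is therefore the global threshold in the weak-noise limit.

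Two questions remain open. At $\Lambda_\eta=0$ we have excluded exponential convergence but not slower convergence. We have also not estimated the time needed to reach the synchronized state, which can be very long for small $\eta$ when a competing attractor is present.

\end{document}
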